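\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\ox}{\overline{x}}
\newcommand*{\oy}{\overline{y}}
\newcommand*{\oz}{\overline{z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\WW}{\mathcal{W}}
\newcommand*{\BB}{\mathcal{B}}
\newcommand*{\QQ}{\mathcal{Q}}
\newcommand*{\HH}{\mathcal{H}^{n+1}_{p_s}}
\newcommand*{\pn}[1]{|#1|_{p_s}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Avoidance costs and Wolff energies]{Removable sets for Lipschitz fractional caloric functions: avoidance costs and Wolff energies}
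\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact sets that are removable for $(1,\frac1{2s})$-Lipschitz solutions of the $s$-fractional heat equation, $1/2<s\le 1$. They are the sets around which the space-time stable process can be steered at arbitrarily small expected cost. For $s<1$ we also prove a parabolic version of the theorem of Jaye, Nazarov, Reguera and Tolsa: on horizontally porous sets, the $L^2$-boundedness of the gradient of the fractional heat kernel, for a sufficiently large finite number of diffusion constants, forces the Wolff energy condition. No doubling or lower density is assumed. Finally, we construct a uniformly disconnected set of finite critical Hausdorff measure that is not removable.
\bigskip

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 42B20 (primary); 28A12, 60J45 (secondary).
\medskip

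\noindent\textbf{Keywords:} Removable singularities, fractional heat equation, stable processes, Wolff energy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
\noindent
The problem of describing the removable singularities of Lipschitz solutions of the heat equation was raised by Mateu, Prat and Tolsa \cite{MPrT}, and Hern\'andez \cite{He1} extended it to fractional heat equations. Both articles show that a set is removable precisely when a certain capacity vanishes, and they leave open which sets these are. For the stationary equations the answer is known \cite{T,DT,JNRT}. Here we give a necessary and sufficient condition in the parabolic case, and we study how much of the stationary metric theory survives.

Let $n\ge1$ and $1/2<s\le1$. We write $\ox=(x,t)\in\R^n\times\R$ and $\Theta^s:=(-\Delta_x)^s+\partial_t$. The fundamental solution $P_s$ has spatial Fourier transform $e^{-t|\xi|^{2s}}$ for $t>0$ and vanishes for $t\le0$. Distances, closed balls $B(\ox,r)$, Lipschitz constants and the Hausdorff measure $\HH$ refer to
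\[
\pn{\ox}:=\max\{|x|,|t|^{\frac1{2s}}\}.
\]
A positive measure has \emph{growth} if $\mu(B(\ox,r))\le r^{n+1}$ for every ball.

Following \cite{He1}, a compact set $E$ is \emph{removable} if, for every open set $\Omega$, each function $f$ on $\R^{n+1}$ with $\|\nabla_xf\|_\infty+\|\partial_t^{\frac1{2s}}f\|_{*,p_s}<\infty$ that solves $\Theta^sf=0$ in $\Omega\setminus E$ also solves it in $\Omega$. Here $\|\cdot\|_{*,p_s}$ is the parabolic BMO norm. The capacity $\Gamma_{\Theta^s}(E)$ is the supremum of $|\langle T,1\rangle|$ over the \emph{admissible} distributions, that is, those supported on $E$ with
\[
\|\nabla_xP_s*T\|_\infty\le1,\qquad \|\partial_t^{\frac1{2s}}P_s*T\|_{*,p_s}\le1.
\]
We will use four known facts.
\begin{enumerate}[label=(F\arabic*)]
\item $E$ is removable if and only if $\Gamma_{\Theta^s}(E)=0$ (\cite[Theorem 4.1]{He1}, \cite[Theorem 5.3]{MPrT}).
\item If $T$ is admissible, then $P_s*T$ is Lipschitz with constant $C(n,s)$ (\cite[Theorem 2.1]{He1}).
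\item If $\mu$ has compact support and growth, then $\|\partial_t^{\frac1{2s}}P_s*\mu\|_{*,p_s}\le C(n,s)$ (\cite[Lemma 4.2]{HeMPr}, \cite[\S4]{MPrT}).
\item The kernel $K=\nabla_xP_s$ satisfies (\cite[Theorem 2.2]{HeMPr}, \cite[Lemma 5.4]{MPrT})
\begin{equation}
\label{eqCZ}
|K(\ox)|\le \frac{C}{\pn{\ox}^{n+1}},\qquad |K(\ox+\oy)-K(\ox)|\le \frac{C\pn{\oy}}{\pn{\ox}^{n+2}}\quad\text{if }\pn{\oy}\le\tfrac12\pn{\ox}.
\end{equation}
\end{enumerate}

In \S\ref{sec2} we characterize the removable sets. Let $X$ be the L\'evy process in $\R^n$, started at $0$, for which $X_r$ has density $P_s(\cdot,r)$. It is the isotropic $2s$-stable process, or Brownian motion if $s=1$, and we endow it with its usual filtration. Put $Z_r:=(X_r,-r)$. A \emph{strategy} consists of stopping times $0\le\tau_1\le\tau_2\le\dots\le\infty$, tending to $\infty$, and displacements $\Delta_k\in\R^{n+1}$ measurable at time $\tau_k$. It produces from $\ox$ the path and the cost
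\[
Y_r:=\ox+Z_r+\sum_{\tau_k\le r}\Delta_k,\qquad \mathcal C:=\sum_{\tau_k<\infty}\pn{\Delta_k}.
\]
The strategy \emph{avoids} $E$ if $\inf_{r\ge0}\dist(Y_r,E)>0$ almost surely. We define
\[
V_E(\ox):=\inf\big\{\EE\,\mathcal C\,:\,\text{the strategy avoids $E$ from $\ox$}\big\}.
\]

\begin{thmA}
Let $s\in(1/2,1]$ and let $E\subset\R^{n+1}$ be compact. Then $V_E$ is the largest $1$-Lipschitz function of the form $P_s*T$ with $T$ a real distribution supported on $E$. If $E\subset\R^n\times(-\infty,t)$, then
\[
\Gamma_{\Theta^s}(E)\approx\int_{\R^n}V_E(x,t)\dd x.
\]
Moreover, $E$ is removable if and only if $V_E\equiv0$.
\end{thmA}

This is a Lipschitz counterpart of Kakutani's theorem \cite{K}. The removable sets for bounded harmonic functions are those that Brownian motion misses. In the Lipschitz case they are those that the process can be made to miss almost for free. Theorem A also yields a description of the sets of zero analytic capacity (Remark \ref{remAC}). For bounded fractional caloric functions, equilibrium potentials were recently used to characterize removability by Mart\'in-Ag\"uera and Prat \cite{MAPr}. The link between gradient constraints and control problems is classical \cite{BL,Ev}, and so is the translation argument that makes the solution of an obstacle problem Lipschitz (see \cite{S}).

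In \S\ref{sec3} and \S\ref{sec4} we turn to singular integrals, for $s<1$. The \emph{Wolff energy} of a positive measure is
\[
\WW(\mu):=\int\!\!\int_0^\infty\bigg(\frac{\mu(B(\ox,r))}{r^{n+1}}\bigg)^2\frac{\dd r}r\dd\mu(\ox).
\]
Building on the work of Eiderman, Nazarov and Volberg \cite{ENV}, Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} proved that the Euclidean version of this energy governs the Riesz transforms of codimension smaller than one. For $\nabla_xP_s$ the closest result is due to Hern\'andez \cite{He2}, and it concerns corner-like Cantor sets. For $s=1$, the converse theorems of \cite{HJ,HHM} concern Ahlfors regular measures, and they assume either that all admissible singular integrals are bounded or that the support is approximated by unions of planes.

Some non-degeneracy is needed, because $\nabla_xP_s$ does not see measures that are invariant under spatial translations (Remark \ref{remStrat}). We call $E$ \emph{horizontally $\kappa$-porous}, $0<\kappa<1$, if for every $(x,t)$ and $r>0$ there is $y\in\R^n$ such that
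\[
|y-x|\le r\qquad\text{and}\qquad B((y,t),\kappa r)\cap E=\varnothing.
\]
All uniformly disconnected sets, including those of \cite{He2}, have this property for some $\kappa$. So do the subsets of $A\times\R$ with $A\subset\R^n$ porous.

For $a>0$ let $\mathcal P^a_\mu$ be the singular integral with kernel $\nabla_xP_s(x,at)$, which corresponds to $\partial_t+a(-\Delta_x)^s$. The difference between $\mathcal P^a_\mu$ and its adjoint has kernel
\[
K_a(x,t):=\nabla_xP_s(x,a|t|).
\]
We write $K*_\varepsilon\mu(\ox):=\int_{\pn{\ox-\oy}>\varepsilon}K(\ox-\oy)\dd\mu(\oy)$. Boundedness in $L^2(\mu)$ means uniform boundedness of the truncated operators.

\begin{thmB}
Let $s\in(1/2,1)$, $\kappa\in(0,1)$, and let $I\subset(0,\infty)$ be a compact interval. There is $m=m(n,s,\kappa,I)$ with the following property. If $a_1,\dots,a_m\in I$ are distinct, and $\mu$ is a measure with growth supported on a compact horizontally $\kappa$-porous set, then
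\[
\WW(\mu)+\|\mu\|\approx\sum_{j=1}^m\sup_{\varepsilon>0}\|K_{a_j}*_\varepsilon\mu\|^2_{L^2(\mu)}+\|\mu\|,
\]
with constants independent of $\mu$. In particular, if $\mathcal P^{a_1}_\mu,\dots,\mathcal P^{a_m}_\mu$ are bounded in $L^2(\mu)$, there is $C$ such that $\WW(\mu|_A)\le C\mu(A)$ for every Borel set $A$.
\end{thmB}

The proof uses neither blow-ups nor reflectionless measures. We erode $\mu$ along a flow that keeps a regularized gradient of its potential fixed. This flow is a penalized form of partial balayage \cite{GS}. An obstacle problem was applied to Riesz transforms, with a different aim, in \cite{OSS}. Our argument needs a symmetric kernel with a maximum principle, and the several diffusion constants serve to build one. We have not been able to decide whether $m=1$ suffices. However, for a given horizontally porous set of $\sigma$-finite measure, we obtain the analog of \cite{ENV} for each single operator, with at most countably many exceptions (Theorem \ref{thmENV}).

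Finally, in \S\ref{sec5} we show that removability itself obeys neither of the stationary criteria. A set $E$ is \emph{uniformly disconnected} if there is $c\in(0,1)$ such that, for all $\oz\in E$ and $r>0$, some $A\subset E$ satisfies $\oz\in A\subset B(\oz,r)$ and $\dist(A,E\setminus A)\ge cr$.

\begin{thmC}
For each $s\in(1/2,1]$ there is a uniformly disconnected compact set $E\subset\R^{n+1}$ with $0<\HH(E)<\infty$ that is not removable.
\end{thmC}

This set is horizontally porous and carries no non-zero measure of finite Wolff energy. Hence the removability criterion of \cite[Theorem 1.2]{JNRT} does not extend to $\Theta^s$. For $s=1$ the set meets every $\mathrm{Lip}(1,1/2)$ graph in measure zero. This disproves the parabolic version of the theorems of David \cite{D} and Nazarov, Tolsa and Volberg \cite{NTV} suggested in \cite[\S1]{MPrT}.

\textit{Conventions}: implicit constants depend on $n$, $s$ and any parameters shown as subscripts. We set $N:=n+2s$ and $\delta_r(x,t):=(rx,r^{2s}t)$, so that $|B(\ox,r)|=cr^N$ and $N>n+1$. We fix an even function $0\le\phi\in C_c^\infty$, supported on $B(0,1)$ and positive on $B(0,1/2)$, with $\int\phi=1$. We write $\phi_r:=r^{-N}\phi\circ\delta_{1/r}$, and similarly for other convolution kernels.

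\section{The cost of avoiding a set. Removable singularities}
\label{sec2}
Fix a non-empty compact set $E$, and let $t_0$ be the least time coordinate of its points. The generator of $Z$ is $-\Theta^s$. We first check that every Lipschitz potential gives a lower bound for the cost.

\begin{lem}
\label{lemLower}
Let $T$ be a real distribution supported on $E$ such that $u:=P_s*T$ is $1$-Lipschitz. Then $|u|\le V_E$.
\end{lem}
\begin{proof}
Take a strategy that avoids $E$ from $\ox=(x,t)$, with $\EE\,\mathcal C<\infty$. For $0<\varepsilon<1$, the function $u_\varepsilon:=u*\phi_\varepsilon$ is smooth and $1$-Lipschitz, and its derivatives of positive order are bounded. Moreover, $\Theta^su_\varepsilon=T*\phi_\varepsilon$ vanishes at distance greater than $\varepsilon$ from $E$.

Let $j_k$ be the increment of $u_\varepsilon$ caused by the $k$-th displacement, so that $|j_k|\le\pn{\Delta_k}$. By Dynkin's formula, applied between consecutive stopping times,
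\[
M_r:=u_\varepsilon(Y_r)-\sum_{\tau_k\le r}j_k+\int_0^r\Theta^su_\varepsilon(Y_q)\dd q
\]
is a local martingale with $M_0=u_\varepsilon(\ox)$. The integral vanishes up to the time $\sigma:=\inf\{r\ge0:\dist(Y_r,E)<2\varepsilon\}$.

The time coordinate of $Y_r$ is at most $t-r+\mathcal C^{2s}$, and $u_\varepsilon$ vanishes at times before $t_0-1$. Therefore $u_\varepsilon(Y_r)=0$ for large $r$, and $|u_\varepsilon(Y_r)|\le C_t+\mathcal C$ for all $r$, with $C_t$ independent of $\varepsilon$. Thus $M_{r\wedge\sigma}$ is a martingale dominated by $C_t+2\mathcal C$. Letting $r\to\infty$,
\[
|u_\varepsilon(\ox)|\le\EE\,\mathcal C+\EE\big[C_t+\mathcal C\,;\,\sigma<\infty\big].
\]
Since the strategy avoids $E$, we have $\PP(\sigma<\infty)\to0$ as $\varepsilon\to0$, and the lemma follows.
\end{proof}

Given a ball $B$ and a point $\ox$, let $\tau_B:=\inf\{r\ge0:\ox+Z_r\notin B\}$. This is a bounded stopping time.

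\begin{lem}
\label{lemSub}
The function $V_E$ is $1$-Lipschitz, and $0\le V_E(x,t)\le(t-t_0)_+^{\frac1{2s}}$. If $B\cap E=\varnothing$, then $V_E(\ox)\le\EE\,V_E(\ox+Z_{\tau_B})$ for every $\ox$.
\end{lem}
\begin{proof}
If $t<t_0$ no displacement is needed, so $V_E(x,t)=0$. An initial displacement from $\ox$ to $\oy$ shows that $V_E(\ox)\le V_E(\oy)+\pn{\ox-\oy}$. This proves the first assertions.

For the last one, take $\varepsilon>0$ and a dense sequence $(\oy_j)$. For each $j$ choose a strategy that avoids $E$ from $\oy_j$ with expected cost at most $V_E(\oy_j)+\varepsilon$. Starting from $\ox$, do nothing before $\tau_B$. At that time move to the first $\oy_j$ within distance $\varepsilon$ of $\ox+Z_{\tau_B}$, and apply the $j$-th strategy to the process $Z_{\tau_B+r}-Z_{\tau_B}$. By the strong Markov property, this avoids $E$ with expected cost at most $\EE\,V_E(\ox+Z_{\tau_B})+3\varepsilon$.
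\end{proof}

\begin{lem}
\label{lemPot}
There is a positive measure $\mu_E$ supported on $E$ such that $V_E=P_s*\mu_E$ as distributions. Moreover, $\mu_E(B(\ox,\rho))\lesssim\rho^{n+1}$ for every ball.
\end{lem}
\begin{proof}
Put $\QQ_rh(\ox):=\EE\,h(\ox+Z_r)$. Call a Borel function $h\ge0$ \emph{supermedian} if $\QQ_rh\le h$ for all $r>0$. Let $v$ be the pointwise infimum of the supermedian majorants of $V_E$. One such majorant is $(t-t_0)_+^{1/(2s)}$. Hence $v$ vanishes for $t\le t_0$ and is bounded on every half-space $\{t\le t_1\}$.

If $h$ is a supermedian majorant of $V_E$, so is $h(\cdot+\oy)+\pn{\oy}$. Therefore $v$ is $1$-Lipschitz. It is supermedian, since $\QQ_rv\le\QQ_rh\le h$ for each such $h$. Thus $v(\ox+Z_r)$ is a bounded right-continuous supermartingale.

Let $B\cap E=\varnothing$ and $v_B(\ox):=\EE\,v(\ox+Z_{\tau_B})$. By Lemma \ref{lemSub} and optional stopping, $V_E\le v_B\le v$. The time $\tau':=\inf\{q\ge r:\ox+Z_q\notin B\}$ is at least $\tau_B$, so
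\[
\QQ_rv_B(\ox)=\EE\,v(\ox+Z_{\tau'})\le v_B(\ox).
\]
Hence $v_B=v$ by minimality. By optional stopping again, $v(\ox)=\EE\,v(\ox+Z_{\tau_B\wedge r})$ for all $r$.

Consider now $f_r:=(v-\QQ_rv)/r\ge0$. Let $\dist(\ox,E)>d$, $B=B(\ox,d)$ and $r<d^{2s}$. Since $2s>1$, we have $\EE\pn{Z_q}=Cq^{1/(2s)}$. The strong Markov property and L\'evy's maximal inequality give
\begin{align*}
rf_r(\ox)&=\EE\big[v(\ox+Z_{\tau_B})-v(\ox+Z_r)\,;\,\tau_B<r\big]\\
&\lesssim r^{\frac1{2s}}\,\PP(\tau_B<r)\le 2r^{\frac1{2s}}\,\PP(|X_r|>d)\lesssim r^{1+\frac1{2s}}d^{-2s}.
\end{align*}
So $f_r\to0$ uniformly outside each neighborhood of $E$, as $r\to0$.

Let $\Theta^{s,*}:=(-\Delta_x)^s-\partial_t$. For $\varphi\in C_c^\infty$, the functions $(\varphi-\QQ_r^*\varphi)/r$, $r<1$, are supported on a fixed time strip and converge to $\Theta^{s,*}\varphi$ in $L^1$. Therefore $f_r$ converges vaguely to a positive measure $\mu_E$, supported on $E$, with
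\begin{equation}
\label{eqWeak}
\int\varphi\dd\mu_E=\int v\,\Theta^{s,*}\varphi.
\end{equation}
Since $\QQ_qv(\ox)=0$ for large $q$,
\[
P_s*f_r=\int_0^\infty\QQ_qf_r\dd q=\frac1r\int_0^r\QQ_qv\dd q\longrightarrow v\quad\text{uniformly}.
\]
Let $\chi\in C_c^\infty$ equal $1$ near $E$. Then $P_s*(\chi f_r)\to P_s*\mu_E$ as distributions, while
\[
|P_s*((1-\chi)f_r)(x,t)|\le(t-t_0)_+\|(1-\chi)f_r\|_\infty\longrightarrow0.
\]
Hence $v=P_s*\mu_E$. Lemma \ref{lemLower} now gives $v\le V_E$, and so $v=V_E$.

Finally, apply \eqref{eqWeak} to a standard bump function $\varphi\ge0$ that equals $1$ on $B(\ox,\rho)$. The function $\Theta^{s,*}\varphi$ has integral zero. It is supported on a time strip of height $C\rho^{2s}$, where it is bounded by $C\rho^n(\rho+|y-x|)^{-n-2s}$. Subtracting $v(\ox)$ from $v$, we get
\[
\mu_E(B(\ox,\rho))\lesssim\rho^{n+2s}\int_{\R^n}\frac{\dd y}{(\rho+|y|)^{n+2s-1}}\lesssim\rho^{n+1}.\qedhere
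\]
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion follows from the three lemmas. If $T$ is supported on $E\subset\R^n\times(-\infty,t)$, then $\int P_s*T(x,t)\dd x=\langle T,1\rangle$, because $P_s$ has unit mass at each positive time. For admissible $T$, (F2) and Lemma \ref{lemLower}, applied to the real and imaginary parts, give
\[
|\langle T,1\rangle|\lesssim\int_{\R^n} V_E(x,t)\dd x=\mu_E(E).
\]
Conversely, by Lemma \ref{lemPot} and (F3), $c\mu_E$ is admissible for some $c(n,s)>0$. Hence $\Gamma_{\Theta^s}(E)\approx\mu_E(E)$. The last assertion follows from (F1).
\end{proof}

\begin{rem}
\label{remAC}
Let $n=2$ and $s=1$. A compact set $A\subset\mathbb C$ has zero analytic capacity if and only if $V_E\equiv0$ for $E=A\times[0,1]$.

Indeed, by \cite{T}, the capacity is positive exactly when $A$ carries a positive measure $\sigma\ne0$ with bounded Cauchy transform. Given such a measure, its logarithmic potential shows that $E$ is not removable in $\R^2\times(0,1)$. Conversely, if $\mu_E\ne0$, let $\sigma$ be its spatial projection. For almost every $x$,
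\[
\int_\R\nabla_xV_E(x,t)\dd t=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\dd\sigma(y).
\]
This is bounded, because $|\nabla_xV_E(x,t)|\le C_A(1+|t|)^{-3/2}$.
\end{rem}

\section{Erosion of densities}
\label{sec3}
In this section and the next, $1/2<s<1$. We begin with an auxiliary symmetric operator. Let $\|\ox\|$ be the positive solution $\rho$ of $|x|^2\rho^{-2}+t^2\rho^{-4s}=1$. It is smooth away from $0$, homogeneous of degree $1$ for the dilations $\delta_r$, and comparable to $\pn{\ox}$. Set $J(\oy):=\|\oy\|^{-N-2s}$. For $F\in C_b^2$ define
\begin{align*}
LF(\ox)&:=\frac12\int\big(2F(\ox)-F(\ox+\oy)-F(\ox-\oy)\big)J(\oy)\dd\oy,\\
\mathcal D(F)(\ox)&:=\int|F(\ox+\oy)-F(\ox)|^2J(\oy)\dd\oy.
\end{align*}
The integrals converge because $s<1$. Expanding the square,
\begin{equation}
\label{eqCarre}
L(|F|^2)=2F\cdot LF-\mathcal D(F).
\end{equation}

The symbol of $L$ is
\[
\psi(\xi,\tau)=\int\big(1-\cos(\xi\cdot x+\tau t)\big)J(\ox)\dd\ox.
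\]
It is positive away from $0$, homogeneous of degree $2s$, radial in $\xi$ and even in $\tau$. The Fourier transform preserves the class of homogeneous distributions that are smooth away from $0$. Thus $\psi$ is smooth away from $0$. Likewise, the inverse transform $G$ of $1/\psi$ is an even, locally integrable function, smooth away from $0$ and homogeneous of degree $-n$. We have $L(G*f)=f$ for $f\in C_c^\infty$. We put $R:=\nabla_xG$.

For a finite positive measure, or a density, we define
\[
\theta_r\mu:=r^{2s-1}\phi_r*\mu,\qquad d_r\mu:=r\nabla_x\theta_r\mu,\qquad \BB(\mu):=\int_0^\infty\|d_r\mu\|_3^3\,\frac{\dd r}{r^{2s}}.
\]
Thus $\theta_r\mu(\ox)$ is a smooth version of $\mu(B(\ox,r))/r^{n+1}$, and $\BB$ measures its spatial oscillation. The goal of this section is to bound $\BB(f)$ by $\int|R*f|^2f$.

\begin{lem}
\label{lemMax}
Let $h\in C_c$ be real and let $c\ge0$. If $G*h\le c$ on $\{h>0\}$, then $G*h\le c$ everywhere. In particular, $G\ge0$.
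\end{lem}
\begin{proof}
Suppose first that $h$ is smooth. The function $G*h$ vanishes at infinity. If its supremum is positive, it is attained at some point, and there $h=L(G*h)>0$.

In general, apply this to $h*\phi_\varepsilon$, which is positive only within distance $\varepsilon$ of $\{h>0\}$, and use the uniform continuity of $G*h$. The last claim is the case $h\le0$, $c=0$.
\end{proof}

We now construct the flow that erodes a density.

\begin{lem}
\label{lemFlow}
Let $0\le f\in C_c^\infty$ and $\varepsilon>0$. There is a $C^1$ curve $(w_\lambda)_{\lambda\ge0}$ in $C_b(\R^{n+1})$, with $w_0=0$, such that
\begin{equation}
\label{eqFlow}
w_\lambda=\lambda-G*(f-f_\lambda),\qquad\text{where }\ f_\lambda:=fe^{-w_\lambda/\varepsilon}.
\end{equation}
Each $w_\lambda$ is smooth. The functions $g_\lambda:=\partial_\lambda w_\lambda$ and $\omega_\lambda:=-\partial_\lambda f_\lambda=f_\lambda g_\lambda/\varepsilon$ satisfy
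\[
0\le g_\lambda\le1,\qquad g_\lambda=1-G*\omega_\lambda,\qquad \int_0^\infty\omega_\lambda\dd\lambda=f.
\]
\end{lem}
\begin{proof}
For $w$ in the real space $C_b$, consider the operator
\[
S_wg:=g+\varepsilon^{-1}G*(fe^{-w/\varepsilon}g).
\]
By the Arzel\`a--Ascoli theorem it is a compact perturbation of the identity. Suppose that $S_wg$ is a constant $c\ge0$. Lemma \ref{lemMax}, with $h=\varepsilon^{-1}fe^{-w/\varepsilon}g$, gives $g\ge0$, and then $g\le c$ because $G\ge0$. The case $c=0$ shows that $S_w$ is injective, hence invertible. The case $c=1$ gives $0\le S_w^{-1}1\le1$.

The map $w\mapsto S_w^{-1}1$ is bounded and locally Lipschitz. So the equation $\partial_\lambda w=S_w^{-1}1$, with $w_0=0$, has a global solution. It satisfies $\partial_\lambda(w_\lambda-G*f_\lambda)=1$, which yields \eqref{eqFlow} and the formula for $g_\lambda$. Since $w_\lambda\ge\lambda-\|G*f\|_\infty$, we have $f_\lambda\to0$ uniformly as $\lambda\to\infty$. This gives the last identity.

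For each ball $B$ and $|\oy|\le1$, homogeneity gives $\|G(\cdot+\oy)-G\|_{L^1(B)}\lesssim_B\pn{\oy}\le|\oy|^{1/2}$. Hence convolution with $G$ adds half a derivative, in the H\"older--Zygmund scale, to compactly supported functions. Iterating this in \eqref{eqFlow}, we find that $w_\lambda$ is smooth.
\end{proof}

If $\varphi$ is smooth and its derivatives of order at most two belong to $L^1\cap L^\infty$, then
\begin{equation}
\label{eqDual}
\int\varphi\,\omega_\lambda=-\int g_\lambda\,L\varphi.
\end{equation}
Indeed, $L\varphi$ is integrable with integral zero. Also, $\int(G*\omega)L\varphi=\int\varphi\,\omega$ for $\omega\in C_c^\infty$ by the symmetry of $L$, and for $\omega\in C_c$ by approximation.

The next estimate is the main point of the argument.

\begin{lem}
\label{lemKey}
With the notation of Lemma \ref{lemFlow}, let $F_\lambda:=R*f_\lambda$. Then
\[
\int_0^\infty\!\!\int g_\lambda\,\mathcal D(F_\lambda)\dd\ox\dd\lambda\le\int_{\{f>0\}}\Big|R*f+\varepsilon\frac{\nabla_xf}f\Big|^2f\dd\ox.
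\]
\end{lem}
\begin{proof}
The field $F_\lambda$ and its derivatives are $O((1+\pn{\ox})^{-n-1})$, and $2n+2>N$. So we may take $\varphi=|F_\lambda|^2$ in \eqref{eqDual}. Using \eqref{eqCarre} and $LF_\lambda=\nabla_xf_\lambda$,
\[
\int g_\lambda\,\mathcal D(F_\lambda)=\int|F_\lambda|^2\omega_\lambda+2\int g_\lambda\,F_\lambda\cdot\nabla_xf_\lambda.
\]
On $\{f=0\}$ both $\omega_\lambda$ and $\nabla_xf_\lambda$ vanish. On $\{f>0\}$ we have $g_\lambda\nabla_xf_\lambda=\omega_\lambda b_\lambda$, where $b_\lambda:=\varepsilon\nabla_x\log f_\lambda$. Since $\omega_\lambda\ge0$, completing the square gives
\[
\int g_\lambda\,\mathcal D(F_\lambda)\le\int_{\{f>0\}}|F_\lambda+b_\lambda|^2\,\omega_\lambda.
\]
By \eqref{eqFlow},
\[
F_\lambda+b_\lambda=\nabla_x\big(G*f_\lambda-w_\lambda+\varepsilon\log f\big)=R*f+\varepsilon\frac{\nabla_xf}{f},
\]
which does not depend on $\lambda$. It remains to integrate in $\lambda$.
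\end{proof}

\begin{thm}
\label{thmErosion}
For every $0\le f\in C_c^\infty(\R^{n+1})$,
\[
\BB(f)\lesssim\int|R*f|^2f\dd\ox.
\]
\end{thm}
\begin{proof}
Let $k(\ox):=(1+\pn{\ox})^{-N-2s-1}$. Then
\begin{equation}
\label{eqk}
k*k\lesssim k,\qquad\int_0^\infty k_r(\oy)\frac{\dd r}{r^{1+2s}}\approx J(\oy).
\end{equation}
Outside $B(0,2)$ we have $L\phi=-J*\phi$. Hence $|L\phi(\ox)|\lesssim(1+\pn{\ox})^{-N-2s}$ and $|\nabla_xL\phi|\lesssim k$. In particular, $\int|L\phi|^2/k<\infty$, because $2s>1$.

Observe that $d_rf_\lambda=r^{2s}\phi_r*LF_\lambda=(L\phi)_r*F_\lambda$ and $\int L\phi=0$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eqd1}
|d_rf_\lambda|^2\lesssim k_r*|F_\lambda-c|^2\qquad\text{for every }c\in\R^n.
\end{equation}
On the other hand, \eqref{eqDual} and $g_\lambda\ge0$ give
\begin{equation}
\label{eqd2}
|\partial_\lambda d_rf_\lambda|=r^{2s}|\nabla_x\phi_r*\omega_\lambda|=r^{-1}|(\nabla_xL\phi)_r*g_\lambda|\lesssim r^{-1}k_r*g_\lambda.
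\end{equation}
Since $f_0=f$ and $f_\lambda\to0$, we have $|d_rf|^3\le3\int_0^\infty|d_rf_\lambda|^2\,|\partial_\lambda d_rf_\lambda|\dd\lambda$. By \eqref{eqd2} and Tonelli's theorem,
\[
\BB(f)\lesssim\int_0^\infty\!\!\int g_\lambda(\ox)\bigg(\int_0^\infty k_r*|d_rf_\lambda|^2(\ox)\frac{\dd r}{r^{1+2s}}\bigg)\dd\ox\dd\lambda.
\]
For fixed $\ox$, use \eqref{eqd1} with $c=F_\lambda(\ox)$, and then \eqref{eqk}. The inner integral is at most $C\mathcal D(F_\lambda)(\ox)$.

Now apply Lemma \ref{lemKey}. The constants do not depend on $\varepsilon$, and $|\nabla_xf|^2/f$ is bounded because $0\le f\in C_c^2$. Letting $\varepsilon\to0$ ends the proof.
\end{proof}

\begin{rem}
If one omits the time variable and takes $n\ge2$, then $R$ is a multiple of the Riesz kernel $x/|x|^{n+2-2s}$. In that case $\BB$ is the cube of a Besov norm of negative order, comparable to the Wolff energy. So the argument above also gives a short proof of the main estimate of \cite{JNRT}.
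\end{rem}

\section{The Wolff energy and the caloric kernels}
\label{sec4}
Throughout this section $0\le f\in C_c^\infty$, and we write $\|F\|_f^2:=\int|F|^2f$. Notice that $\WW(f)<\infty$.

For a finite positive measure $\mu$ and a bounded set $A$ with $|A|>0$, let
\[
\Phi_\mu(A):=\frac1{|A|}\int\mu(\ox+A)^3\dd\ox.
\]
By Fubini's theorem, $\Phi_\mu(B(0,r))$ lies between $c\int\mu(B(\ox,r/2))^2\dd\mu$ and $\int\mu(B(\ox,2r))^2\dd\mu$. Therefore
\begin{equation}
\label{eqW}
\WW(\mu)\approx\int_0^\infty\Phi_\mu(B(0,r))\frac{\dd r}{r^{2n+3}}\approx\int_0^\infty\|\theta_r\mu\|_3^3\,\frac{\dd r}{r^{2s}}.
\end{equation}
Porosity enters only through the following lemma.

\begin{lem}
\label{lemPorous}
Let $\mu$ be a finite positive measure on a compact horizontally $\kappa$-porous set $E$, and let $f=\mu*\phi_\varepsilon$. Then $\WW(f)\lesssim_\kappa\BB(f)$.
\end{lem}
\begin{proof}
If $r\ge\varepsilon$, then $\theta_rf$ vanishes at distance greater than $2r$ from $E$. Apply porosity with radius $3r/\kappa$. For each $t$, every ball of $\R^n$ of radius $4r/\kappa$ contains a ball of radius $r$ on which $\theta_rf(\cdot,t)=0$. We apply Poincar\'e's inequality on these balls and integrate over their centers and over $t$. This gives
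\[
\|\theta_rf\|_3\lesssim_\kappa\|d_rf\|_3\qquad\text{for }r\ge\varepsilon.
\]

For the smaller scales we use $\|\theta_rf\|_3\le r^{2s-1}\|f\|_3$. They contribute at most $C\varepsilon^{4s-2}\|f\|_3^3$ to the last integral in \eqref{eqW}. If $4\varepsilon\le r\le8\varepsilon$, then $\phi_\varepsilon\lesssim\phi_r*\phi_\varepsilon$, so $f\lesssim\phi_r*f$. These scales contribute at least $c\,\varepsilon^{4s-2}\|f\|_3^3$, and the lemma follows.
\end{proof}

For a kernel $K$ with values in $\mathbb C^n$, let $\|K\|_{CZ}$ be the best constant in \eqref{eqCZ}. For $b>0$ let $K^b(x,t):=K(x,bt)$. The case $b=1$ of the next lemma is the symmetrization estimate of Mateu, Prat and Verdera \cite{MPrV}.

\begin{lem}
\label{lemUpper}
If $K(-\ox)=-K(\ox)$ and $b>0$, then
\[
\|K^b*f\|_f\lesssim\max\{b^{-1},b^{-\frac1{2s}}\}\,\|K\|_{CZ}\,\WW(f)^{1/2}.
\]
\end{lem}
\begin{proof}
Assume $\|K\|_{CZ}=1$, write $\mu=f\dd\ox$, and let first $b=1$. Then $3\|K*f\|_f^2$ is the integral with respect to $\mu\times\mu\times\mu$ of
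\[
p(\oz_1,\oz_2,\oz_3):=\sum_{i\bmod3}\operatorname{Re}\Big(K(\oz_i-\oz_{i+1})\cdot\overline{K(\oz_i-\oz_{i+2})}\Big).
\]
By symmetry we may assume that $\rho:=\pn{\oz_1-\oz_2}$ is the shortest side. The other two are then comparable to $\rho':=\pn{\oz_1-\oz_3}$. Since $K$ is odd, the terms $i=1,2$ add up to at most
\[
|K(\oz_1-\oz_2)|\,|K(\oz_1-\oz_3)-K(\oz_2-\oz_3)|\lesssim\rho^{-n}(\rho')^{-n-2}.
\]
The third term obeys the same bound. Put $\vartheta_j:=2^{-j(n+1)}\mu(B(\oz_1,2^j))$. Integration in $\oz_2$ and $\oz_3$ gives at most $C\sum_{i\le j}2^{i-j}\vartheta_i\vartheta_j\lesssim\sum_j\vartheta_j^2$. Integrating in $\oz_1$ proves the case $b=1$.

In general, let $\nu$ be the image of $\mu$ under $(x,t)\mapsto(x,bt)$. Then $\|K^b*f\|_f^2=\|K*\nu\|^2_{L^2(\nu)}\lesssim\WW(\nu)$. Moreover,
\[
\Phi_\nu(B(0,r))=\Phi_\mu(A_r),\qquad A_r:=\{|x|\le r,\ |t|\le r^{2s}/b\}.
\]
If $A$ is covered by $C|A|/|A'|$ translates of $A'$, Minkowski's inequality gives $\Phi_\mu(A)\lesssim(|A|/|A'|)^2\Phi_\mu(A')$. Hence
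\[
\Phi_\mu(A_r)\lesssim
\begin{cases}
b^{-2}\,\Phi_\mu(B(0,r)),&b\le1,\\
b^{n/s}\,\Phi_\mu(B(0,rb^{-1/(2s)})),&b\ge1.
\end{cases}
\]
By \eqref{eqW}, $\WW(\nu)\lesssim b^{-2}\WW(\mu)$ in the first case and $\WW(\nu)\lesssim b^{-1/s}\WW(\mu)$ in the second.
\end{proof}

We next approximate $R$ by superpositions of the kernels $K_a=(K_1)^a$.

\begin{lem}
\label{lemApprox}
For each $\eta>0$ there is $A>1$, independent of $f$, such that
\[
\|R*f\|_f\le\eta\,\WW(f)^{1/2}+A\sup_{1/A\le a\le A}\|K_a*f\|_f.
\]
\end{lem}
\begin{proof}
Put $y:=|\tau|/|\xi|^{2s}$ and $h(y):=1/\psi(e_1,y)$. The space-time Fourier transforms of our kernels are
\[
\widehat R=\frac{i\xi}{|\xi|^{2s}}\,h(y),\qquad\widehat{K_a}=\frac{i\xi}{|\xi|^{2s}}\,\frac{2a}{a^2+y^2}.
\]
For $y\ge0$ we have $|h(y)|\lesssim(1+y)^{-1}$ and $|h(y)-h(0)|\lesssim y$.

For $\gamma>0$ let $\chi(b):=(\pi\gamma)^{-1/2}e^{-(\log b)^2/\gamma}$, so that $\int_0^\infty\chi(b)\frac{\dd b}b=1$. Define
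\[
\widetilde F:=\int_0^\infty(bR^b*f)\,\chi(b)\frac{\dd b}b.
\]
The kernel $R$ is odd, homogeneous and smooth away from $0$. So $\|bR^b-R\|_{CZ}\lesssim|b-1|$ for $1/2\le b\le2$. We apply Lemma \ref{lemUpper} to this difference when $1/2\le b\le2$, and to each of the two terms otherwise. It follows that we can fix $\gamma=\gamma(\eta)$ so small that
\[
\|R*f-\widetilde F\|_f\le\tfrac\eta2\,\WW(f)^{1/2}.
\]

The multiplier that defines $\widetilde F$ is $i\xi|\xi|^{-2s}\widetilde h(y)$, where
\[
\widetilde h(y):=\int_0^\infty h(v)\,\chi(y/v)\frac{\dd v}v.
\]
This function is real on $(0,\infty)$ and extends holomorphically to $\mathbb C\setminus(-\infty,0]$. For $\operatorname{Re}z\ge0$, $z\ne0$, we have $|\chi(z/v)|\lesssim_\eta\chi(|z|/v)$ and $\int_0^\infty\chi(z/v)\frac{\dd v}v=1$. Therefore
\[
|\widetilde h(z)|\lesssim_\eta(1+|z|)^{-1},\qquad|\widetilde h(z)-h(0)|\lesssim_\eta|z|.
\]
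Integrating $z\widetilde h(z)/(z^2-y^2)$ along the boundary of the right half-plane, we obtain for $y>0$
\[
\widetilde h(y)=\int_0^\infty\frac{2a}{a^2+y^2}\,\varrho(a)\dd a,\qquad\varrho(a):=-\frac1\pi\operatorname{Im}\widetilde h(ia).
\]
Here $|\varrho(a)|\lesssim_\eta\min\{a,1/a\}$. Since $|\xi|^{1-2s}\widehat f$ is integrable, Fourier inversion and Fubini's theorem give $\widetilde F=\int_0^\infty(K_a*f)\,\varrho(a)\dd a$.

Finally, $\int_0^\infty\max\{a^{-1},a^{-1/(2s)}\}|\varrho(a)|\dd a<\infty$. By Lemma \ref{lemUpper}, if $A$ is large, the values $a\notin[1/A,A]$ contribute at most $\frac\eta2\WW(f)^{1/2}$ to $\|\widetilde F\|_f$. For large $A$ we also have $\int_{1/A}^A|\varrho|\le A$.
\end{proof}

Analyticity in $a$ reduces the supremum to finitely many values.

\begin{lem}
\label{lemFinite}
Let $\eta>0$ and let $I\subset(0,\infty)$ be a compact interval. There is $m=m(n,s,\eta,I)$ such that, for all distinct $a_1,\dots,a_m\in I$,
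\[
\|R*f\|_f\le2\eta\,\WW(f)^{1/2}+C\sum_{j=1}^m\|K_{a_j}*f\|_f,
\]
with $C$ independent of $f$.
\end{lem}
\begin{proof}
For $\operatorname{Re}z>0$, define $P_s(\cdot,z)$ as the inverse Fourier transform of $e^{-z|\xi|^{2s}}$. Fix a sector $|\arg z|\le\vartheta<\pi/2$, and decompose $\partial_x^\alpha\partial_z^jP_s$ smoothly into the frequencies $|\xi|\approx2^i$. By integration by parts, the $i$-th piece is at most a constant times
\[
2^{i(n+|\alpha|+2sj)}(1+2^i|x|)^{-M}(1+2^{2si}|z|)^{-M},
\]
for any $M$. Summing in $i$,
\[
|\partial_x^\alpha\partial_z^jP_s(x,z)|\lesssim_{\alpha,j,\vartheta}\big(|x|+|z|^{\frac1{2s}}\big)^{-n-|\alpha|-2sj}.
\]
Thus $K_a$ is defined and odd for $\operatorname{Re}a>0$, and $\|K_a\|_{CZ}$ is locally bounded there. Also, $H(a):=K_a*f$ is pointwise holomorphic in $a$.

Take $A$ from Lemma \ref{lemApprox}, and let $S:=I\cup[1/A,A]$. Choose an open disc $U\supset S$ with closure in the right half-plane. By Lemma \ref{lemUpper}, $\|H(z)\|_f\lesssim_U\WW(f)^{1/2}$ on $\partial U$.

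For $a'\in S$, let $\beta_{a'}$ be a M\"obius map from $U$ onto the unit disc that vanishes at $a'$. Then $q:=\sup_{a,a'\in S}|\beta_{a'}(a)|<1$. With $\beta:=\prod_j\beta_{a_j}$, the residue theorem gives
\[
H(a)=\sum_{j=1}^m\frac{\beta(a)}{\beta'(a_j)(a-a_j)}\,H(a_j)+\frac{\beta(a)}{2\pi i}\int_{\partial U}\frac{H(z)\dd z}{\beta(z)(z-a)},\qquad a\in S.
\]
The coefficients in the sum are bounded on $S$. The last term has norm at most $C_{S,U}\,q^m\WW(f)^{1/2}$, whatever the points $a_j$ are. Choose $m$ so that $AC_{S,U}\,q^m\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $f=\mu*\phi_\varepsilon$. Lemma \ref{lemPorous} and Theorem \ref{thmErosion} give $\WW(f)^{1/2}\le C_\kappa\|R*f\|_f$. Apply Lemma \ref{lemFinite} with $\eta=1/(4C_\kappa)$, and absorb the finite term $\frac12\WW(f)^{1/2}$. Together with Lemma \ref{lemUpper}, this yields
\begin{equation}
\label{eqSmooth}
\WW(f)\approx\sum_{j=1}^m\|K_{a_j}*f\|_f^2.
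\end{equation}
Here and below the constants may depend on $\kappa$, $I$ and the points $a_j$.

Let $K=K_{a_j}$ and $\pn{\ox-\oy}\le\varepsilon$. By \eqref{eqCZ}, $|K*\phi_\varepsilon|\lesssim\varepsilon^{-n-1}$, and
\[
|K*\phi_\varepsilon(\ox-\oz)-K(\oy-\oz)|\lesssim\varepsilon\pn{\oy-\oz}^{-n-2}\qquad\text{if }\pn{\oy-\oz}>4\varepsilon.
\]
Since $\mu$ has growth, it follows that
\begin{equation}
\label{eqTrunc}
|K*f(\ox)-K*_\varepsilon\mu(\oy)|\lesssim1.
\end{equation}
Integrating against $\phi_\varepsilon(\ox-\oy)\dd\ox\dd\mu(\oy)$, we get
\[
\|K*f\|_f^2+\|\mu\|\approx\|K*_\varepsilon\mu\|_{L^2(\mu)}^2+\|\mu\|.
\]
Moreover, $\sup_\varepsilon\WW(\mu*\phi_\varepsilon)\approx\WW(\mu)$, by \eqref{eqW}, Young's inequality and Fatou's lemma. Taking the supremum over $\varepsilon$ in \eqref{eqSmooth} proves the comparability.

If $\mathcal P_\mu^{a_j}$ is bounded, so is its adjoint. Thus $\|K_{a_j}*_\varepsilon(\mu|_A)\|^2_{L^2(\mu)}\le C\mu(A)$. The last assertion follows by applying the comparability to $\mu|_A$.
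\end{proof}

\begin{rem}
\label{remStrat}
The comparability fails without porosity. Let $\nu$ be the natural probability measure on a self-similar Cantor subset of $[0,1]$ of dimension $\frac1{2s}$. Let $\dd\mu=\varphi(x)\dd x\dd\nu(t)$, where $0\le\varphi\in C_c^\infty(\R^n)$ is small and non-zero. Then $\mu$ has growth and $\WW(\mu)=\infty$. However, $|K_a*\mu|\le\|\nabla\varphi\|_\infty$ for every $a>0$, so the truncations are bounded by \eqref{eqTrunc}. Compare the examples for $s=1$ in \cite[\S7]{HJ}.
\end{rem}

\subsection{Sets of \texorpdfstring{$\sigma$}{sigma}-finite measure}
We will use the following standard observation:
\begin{equation}
\label{eqNull}
\text{if $\WW(\mu)<\infty$, then $\mu$ vanishes on sets of $\sigma$-finite $\HH$ measure.}
\end{equation}
Indeed, in this case $\mu(B(\ox,r))=o(r^{n+1})$ at $\mu$-almost every point. By Egorov's theorem and the definition of $\HH$, we get $\mu(A)\le\delta\,\HH(A)$ for every $\delta>0$.

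\begin{thm}
\label{thmENV}
Let $s\in(1/2,1)$, and let $E$ be a compact horizontally porous set of $\sigma$-finite $\HH$ measure. For all but countably many $a>0$, there is no measure $\mu\ne0$ with growth, supported on $E$, such that $\mathcal P^a_\mu$ is bounded in $L^2(\mu)$.
\end{thm}
\begin{proof}
Suppose that such a measure $\mu_a$ exists for uncountably many $a$. By growth, $\mu_a=h_a\HH|_E$ with $h_a\lesssim1$. Let $\sigma$ be a finite measure equivalent to $\HH|_E$. For some integer $k$, there are infinitely many $a\in I:=[1/k,k]$ such that $A_a:=\{h_a\ge1/k\}$ satisfies $\sigma(A_a)\ge1/k$.

Take $m$ from Theorem B. Since $\sigma$ is finite, there are distinct $a_1,\dots,a_m$ among these values for which $A:=\bigcap_jA_{a_j}$ has positive measure. The measure $\mu:=\mu_{a_1}|_A$ is non-zero, and $\mu\lesssim k\mu_{a_j}$ for each $j$. Hence all the operators $\mathcal P^{a_j}_\mu$ are bounded in $L^2(\mu)$. Theorem B gives $\WW(\mu)<\infty$, which contradicts \eqref{eqNull}.
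\end{proof}

By \cite[Theorem 4.3]{He1}, the conclusion says that the capacity $\widetilde\Gamma_{\Theta^s,+}$ of that article vanishes on $\{(x,at):(x,t)\in E\}$ for all but countably many $a$.

\section{A non-removable uniformly disconnected set of finite measure}
\label{sec5}
Here $1/2<s\le1$ and $K:=\nabla_xP_s$. Since $P_s(\cdot,t)$ is a mixture of Gaussians, $K(x,t)=-x\,q(|x|,t)$, where $q$ is continuous and positive for $t>0$ and vanishes for $t\le0$. Orthogonal matrices will act on the spatial variable only.

The kernel $K$ is not antisymmetric, so the field generated by a cluster of points can have a non-zero mean on that cluster. We will orient the clusters of a Cantor construction so that this mean opposes the field already accumulated.

\begin{lem}
\label{lemCluster}
There is $c_0(n,s)>0$ with the following property. For every small $h>0$ there is a set $\mathcal Y\subset B(0,1/2)$ of $M\approx h^{-N}$ points, at mutual distances at least $h$, such that
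\begin{equation}
\label{eqSum}
\frac1M\sum_{\oy'\in\mathcal Y\setminus\{\oy\}}\pn{\oy-\oy'}^{-n-1}\lesssim1\qquad\text{for every }\oy\in\mathcal Y.
\end{equation}
Moreover, the mean over $\mathcal Y$ of $v(\oy):=\frac1M\sum_{\oy'\ne\oy}K(\oy-\oy')$ equals $-ce_1$ for some $c\ge c_0$.
\end{lem}
\begin{proof}
Let $\mathcal Y_0:=\delta_h(\mathbb Z^{n+1})\cap B(0,1/16)$, $\mathcal Y_1:=\mathcal Y_0+(e_1/4,4^{-2s})$ and $\mathcal Y:=\mathcal Y_0\cup\mathcal Y_1$. Estimate \eqref{eqSum} holds because $n+1<N$.

Consider the sum of $K(\oy-\oy')$ over all pairs. The pairs within one $\mathcal Y_i$ contribute zero, by the symmetry $x\mapsto-x$ of $\mathcal Y_0$. The pairs with $\oy\in\mathcal Y_0$ and $\oy'\in\mathcal Y_1$ contribute zero, because their time difference is negative. For the remaining pairs, $\oy-\oy'$ lies in a fixed compact subset of $\{x_1>0,\ t>0\}$, where $K\cdot e_1\le-c'<0$. The other components cancel by the symmetries $x_i\mapsto-x_i$, $i\ge2$.
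\end{proof}

Let $\lambda:=(2/M)^{1/(n+1)}$. Then $\lambda/h\approx h^{(2s-1)/(n+1)}$ tends to $0$ with $h$, and we assume $\lambda\le h/12\le1/4$. Let $\varepsilon>0$ be small. To each word $w\in\mathcal Y^k$, $k\ge0$, we will attach a center $\oz_w$, starting with $\oz_\varnothing:=0$.

Once the centers of generation $k$ are known, define
\[
F_w:=M^{-k}\!\!\sum_{w'\in\mathcal Y^k\setminus\{w\}}\!\!K(\oz_w-\oz_{w'}),\qquad\theta_w:=\varepsilon(1-|F_w|^2),\qquad\ell_w^{\,n+1}:=\frac{M^{-k}}{\theta_w}.
\]
Choose an orthogonal matrix $O_w$ with $F_w=|F_w|\,O_we_1$, and put
\[
B_w:=B(\oz_w,\ell_w),\qquad\oz_{w\oy}:=\oz_w+\delta_{\ell_w}(O_w\oy)\quad\text{for }\oy\in\mathcal Y.
\]

\begin{lem}
\label{lemTree}
If $h$ and $\varepsilon$ are small enough, the construction is well defined. For every word $w$ we have $|F_w|<1$ and
\begin{equation}
\label{eqRatio}
\tfrac12\le\theta_{w\oy}/\theta_w\le2\qquad\text{for all }\oy\in\mathcal Y.
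\end{equation}
Moreover, $\sup_k\sum_{w\in\mathcal Y^k}\ell_w^{\,n+1}<\infty$.
\end{lem}
\begin{proof}
Assume \eqref{eqRatio} for the words of length less than $k$. Then $\theta_w>0$, that is $|F_w|<1$, up to generation $k$. For words $u$ of length less than $k$ we have
\begin{equation}
\label{eqSizes}
\lambda/2\le\ell_{u\oy}/\ell_u\le\lambda.
\end{equation}
Hence the balls $2B_{u\oy}$, $\oy\in\mathcal Y$, are pairwise disjoint and contained in $B_u$.

Fix $w\in\mathcal Y^k$. Let $\nu$ be any positive measure that gives mass $M^{-k}$ to each $B_{w'}$, $w'\in\mathcal Y^k\setminus\{w\}$, and no mass elsewhere. We claim that
\begin{equation}
\label{eqFar}
|K*\nu(\oz)-F_w|\lesssim\frac\lambda h\,\theta_w\qquad\text{for }\oz\in2B_w.
\end{equation}
Suppose that $w$ begins with $u\oy$ and $w'$ begins with $u\oy'$, where $u\in\mathcal Y^j$ and $\oy\ne\oy'$. Then $\pn{\oz_w-\oz_{w'}}\ge\frac12\ell_u\pn{\oy-\oy'}$, while $\ell_w,\ell_{w'}\le\lambda^{k-j}\ell_u$. By \eqref{eqCZ} and \eqref{eqSum}, the words $w'$ with a given $j$ contribute to the left side of \eqref{eqFar} at most a constant times
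\[
\sum_{\oy'\ne\oy}\frac{M^{-j-1}\lambda^{k-j}}{\ell_u^{\,n+1}\pn{\oy-\oy'}^{n+2}}\lesssim\frac{\lambda^{k-j}}h\,\theta_u\le\frac{(2\lambda)^{k-j}}h\,\theta_w.
\]
Summing over $j<k$ proves the claim.

Apply \eqref{eqFar} at $\oz=\oz_{w\oy}$, with $\nu$ formed by the point masses of generation $k+1$ that do not descend from $w$. By homogeneity, the siblings of $w\oy$ contribute $\theta_wO_wv(\oy)$ to $F_{w\oy}$. Therefore
\[
F_{w\oy}=F_w+\theta_w\,b(\oy),\qquad|b(\oy)-O_wv(\oy)|\lesssim\lambda/h.
\]
Fix $h$ so that this error is at most $c_0/2$. Then $|b|\lesssim1$, and the mean of $F_w\cdot b(\oy)$ over $\mathcal Y$ is at most $-c_0|F_w|/2$. Since $\theta_w\le\varepsilon$,
\[
\frac{\theta_{w\oy}}{\theta_w}=1-2\varepsilon F_w\cdot b(\oy)-\varepsilon\theta_w|b(\oy)|^2=1-2\varepsilon F_w\cdot b(\oy)+O(\varepsilon^2).
\]
For small $\varepsilon$ this gives \eqref{eqRatio} and closes the induction. It also gives
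\[
\frac1M\sum_{\oy\in\mathcal Y}\frac{\theta_w}{\theta_{w\oy}}\le1-c_0\varepsilon|F_w|+C\varepsilon^2.
\]
If $|F_w|\ge1/2$, the right side is at most $1-c_0\varepsilon/4$ for small $\varepsilon$. If $|F_w|<1/2$, then $\theta_{w\oy}\ge\varepsilon/3$. Hence $S_k:=\sum_{w\in\mathcal Y^k}\ell_w^{\,n+1}=M^{-k}\sum_{w\in\mathcal Y^k}\theta_w^{-1}$ satisfies
\[
S_{k+1}\le(1-c_0\varepsilon/4)S_k+3/\varepsilon,
\]
and so it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem C]
Constants may now depend on $h$ and $\varepsilon$. Let
\[
E:=\bigcap_{k\ge0}\ \bigcup_{w\in\mathcal Y^k}B_w,
\]
and let $\mu$ be the probability measure on $E$ with $\mu(B_w)=M^{-k}$ for $w\in\mathcal Y^k$. By Lemma \ref{lemTree}, $\HH(E)<\infty$. Since $E\cap2B_w\subset B_w$, \eqref{eqSizes} shows that $E$ is uniformly disconnected.

Let $\oz\in E$ and $r\le\ell_\varnothing$. Take the longest word $w$ with $\oz\in B_w$ and $\ell_w\ge r$. Then $B(\oz,r)\subset2B_w$ and $\ell_w\lesssim r$, so
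\[
\mu(B(\oz,r))\le\theta_w\ell_w^{\,n+1}\lesssim r^{n+1}.
\]
Thus a multiple of $\mu$ has growth, and $\HH(E)>0$.

Now let $\oz\notin E$. If $\oz\notin2B_\varnothing$, clearly $|K*\mu(\oz)|\lesssim1$. Otherwise take the longest word $w$ with $\oz\in2B_w$. Then $\dist(\oz,E\cap B_w)\ge\lambda\ell_w/2$, so $|K*(\mu|_{B_w})(\oz)|\lesssim\theta_w$. By \eqref{eqFar}, the rest of $\mu$ contributes $F_w+O(\theta_w)$, and $|F_w|<1$.

As $E$ has zero Lebesgue measure, $\nabla_xP_s*\mu\in L^\infty$. By (F3), a positive multiple of $\mu$ is admissible. By (F1), $E$ is not removable.
\end{proof}

\begin{rem}
Let us verify the properties of $E$ announced in \S\ref{sec1}. By \eqref{eqNull}, it carries no non-zero measure of finite Wolff energy.

Let $c$, $\oz$, $r$ and $A$ be as in the definition of uniform disconnectedness. An unbounded connected set that meets $B(\oz,cr/2)$ contains a point at distance exactly $cr/2$ from $A$. This point lies in $B(\oz,2r)$, at distance at least $cr/2$ from $E$.

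Applied to horizontal lines, this shows that $E$ is horizontally porous. For $s=1$, apply it to a $\mathrm{Lip}(1,1/2)$ graph $\Sigma$, which is Ahlfors regular of dimension $n+1$. It shows that $E\cap\Sigma$ has no density points in $\Sigma$, so $\mathcal H^{n+1}_{p_1}(E\cap\Sigma)=0$.
\end{rem}

\begin{thebibliography}{HeMPr}
\bibitem[BL]{BL} A. Bensoussan and J.-L. Lions, \emph{Impulse control and quasi-variational inequalities}, Gauthier-Villars, 1984.
\bibitem[DT]{DT} D. D\k{a}browski and X. Tolsa, \emph{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem}, preprint.
\bibitem[D]{D} G. David, \emph{Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoam. 14 (1998).
\bibitem[ENV]{ENV} V. Eiderman, F. Nazarov and A. Volberg, \emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. 122 (2014).
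\bibitem[Ev]{Ev} L. C. Evans, \emph{A second order elliptic equation with gradient constraint}, Comm. Partial Differential Equations 4 (1979).
\bibitem[GS]{GS} B. Gustafsson and M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994).
\bibitem[He1]{He1} J. Hern\'andez, \emph{Removable singularities for Lipschitz fractional caloric functions in time varying domains}, arXiv:2412.18402.
\bibitem[He2]{He2} J. Hern\'andez, \emph{The fractional Lipschitz caloric capacity of Cantor sets}, arXiv:2506.00712.
\bibitem[HeMPr]{HeMPr} J. Hern\'andez, J. Mateu and L. Prat, \emph{On fractional parabolic BMO and $\mathrm{Lip}_\alpha$ caloric capacities}, arXiv:2412.16520.
\bibitem[HHM]{HHM} J. Hoffman, M. Hyde and M. Mourgoglou, \emph{Parabolic Reifenberg parametrizations and corona decompositions, with applications to singular integrals}, arXiv:2610.42142.
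\bibitem[HJ]{HJ} J. Hoffman and B. Jaye, \emph{On singular integrals and quantitative rectifiability in parabolic space and the Heisenberg group}, 2026.
\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera and X. Tolsa, \emph{The Riesz transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc. 266 (2020); arXiv:1602.02821.
\bibitem[K]{K} S. Kakutani, \emph{Two-dimensional Brownian motion and harmonic functions}, Proc. Imp. Acad. Tokyo 20 (1944).
\bibitem[MAPr]{MAPr} \`A. Mart\'in-Ag\"uera and L. Prat, \emph{Fractional caloric capacities: equality and subadditivity}, arXiv:2612.16295.
\bibitem[MPrT]{MPrT} J. Mateu, L. Prat and X. Tolsa, \emph{Removable singularities for Lipschitz caloric functions in time varying domains}, Rev. Mat. Iberoam. 38 (2022); arXiv:2005.03397.
\bibitem[MPrV]{MPrV} J. Mateu, L. Prat and J. Verdera, \emph{The capacity associated to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. 578 (2005).
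\bibitem[NTV]{NTV} F. Nazarov, X. Tolsa and A. Volberg, \emph{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. 58 (2014).
\bibitem[OSS]{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.
\bibitem[S]{S} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007).
\bibitem[T]{T} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003).
\end{thebibliography}

\end{document}
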